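\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mbar}{\overline{M}}

\begin{document}

\title[The Gorenstein property of $R^*(M_{2,n}^{rt})$]
{A short proof that the tautological ring of $M_{2,n}^{rt}$ is Gorenstein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\centerline{\bf Introduction.}
\vskip .5cm

\subsection{Overview}
Let $M_{2,n}^{rt}\subset \Mbar_{2,n}$ be the locus of curves with rational tails, that is, the inverse image of $M_2\subset\Mbar_2$. Tavakol proved in [T1] that its tautological ring satisfies Poincar\'e duality. This note gives a proof that needs no blow-ups, no representation theory and no previously known tautological relations.

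Contracting the tails maps $M_{2,n}^{rt}$ to the fiber power $C_2^n$ of the universal curve, which we treat in the first section. Its relations are found by splitting a few evident identities into their even and odd parts under the hyperelliptic involution. The rearrangement inequality then gives a basis, and the intersection matrix becomes the Gram matrix of independent vectors in a Euclidean space.

The main simplification is in the passage from $C_2^n$ to $M_{2,n}^{rt}$. In the second section we show, by excision, that a Chow class is zero once its push-forward to $C_2^n$ and its restrictions to the boundary divisors are zero. The boundary divisors are products of moduli spaces with fewer markings. In the third section an induction on $n$ therefore gives Tavakol's theorem, without the computation of any product of boundary divisors:

\begin{thm}\label{rt}
For every $n\ge 0$ the ring $R^*(M_{2,n}^{rt})$ is Gorenstein with socle in degree $n$. That is, $R^d=0$ for $d>n$, $R^n\cong\Q$, and the pairings $R^d\times R^{n-d}\to R^n$ are perfect.
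\end{thm}

\subsection{Tautological rings}
We work with Deligne--Mumford stacks over $\mathbb{C}$ and with their Chow rings $A^*$ with rational coefficients [V]. Following [FP], the rings $R^*(\Mbar_{g,n})$ form the smallest system of subalgebras of the Chow rings that is stable under push-forward along forgetful and gluing maps. Restricting to $M_{g,n}^{rt}$ gives $R^*(M_{g,n}^{rt})$.

We need only $g=2$ and $g=0$, where $M_{0,n}^{rt}=\Mbar_{0,n}$. The complement of $M_{g,n}$ in $M_{g,n}^{rt}$ is the union of the smooth divisors
$$\xi_I: D_I=M_{g,n-|I|+1}^{rt}\times\Mbar_{0,|I|+1}\hookrightarrow M_{g,n}^{rt}.$$
Here $I\subseteq\{1,\dots,n\}$ and $|I|\ge2$, and also $|I|\le n-2$ if $g=0$. A \emph{product class} on $D_I$ is a class $\beta\times\gamma$ with $\beta$ and $\gamma$ tautological. We quote three basic facts.

\begin{itemize}
\item[(a)] The space $R^*(M_{g,n}^{rt})$ is finite dimensional. It is the span of the monomials in the classes $\psi_i,\kappa_r$ and the push-forwards of product classes along the maps $\xi_I$.
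\item[(b)] If $\alpha$ is tautological, then $\xi_I^*\alpha$ is a sum of product classes.
\item[(c)] If $\pi$ forgets the $n^{th}$ marking, then $\kappa_r=\pi^*\kappa_r+\psi_n^r$.
\end{itemize}

The first two are the additive generation by decorated strata and the formula for boundary pull-backs in [GP, Appendix A], restricted to curves with rational tails. The third is in [AC1].

\subsection{Evaluations}\label{ev}
The coarse space of $M_2$ is $M_{0,6}/S_6$, and $M_{0,6}$ is open in $\mathbb{A}^3$. Hence $A^*(M_2)=\Q$. In particular, vector bundles on $M_2$ have trivial Chern classes.

Let $S$ be $M_2$ or a point, and let $Y\to S$ be smooth, proper and representable. We write
$$\int:A^*(Y)\to A^*(S)=\Q$$
for the push-forward. It sends a class to the degree of its restriction to any fiber. By \emph{the pairing} we mean the bilinear form $\int\alpha\cdot\beta$.

This applies to $M_{2,n}^{rt}\to M_2$. That map is proper, and it is representable because stable pointed curves of genus zero have no nontrivial automorphisms. It is smooth because its source is smooth and each stratum $M_{2,k}\times\prod M_{0,k_v}$ is smooth over $M_2$.

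To prove Theorem \ref{rt} it suffices to show that the pairing on $R^*(M_{2,n}^{rt})$ is nondegenerate. Indeed, $\int$ vanishes outside degree $n$, so the radical of the pairing contains $R^{>n}$ and the kernel of $\int$ on $R^n$. If the radical is zero, then $1$ pairs nontrivially with some class, so $\int:R^n\to\Q$ is an isomorphism, and the theorem follows.

\subsection{Gorenstein conjectures}
Theorem \ref{rt} is the genus two case of the pointed version of Faber's conjecture [F]. The conjecture is false in general: Pixton [Pi] has disproved it for $M_{25}$, and its analogue for $\Mbar_{2,n}$ fails for large $n$ [PT].

The proof in [T1] uses relations of Faber, Getzler and Belorousski--Pandharipande, the eigenvalue computation of Hanlon and Wales [HW], and a study of the Fulton--MacPherson space as an iterated blow-up. It was extended to hyperelliptic curves in [T2] with the help of the universal Jacobian. Petersen [P] shortened the blow-up analysis and showed that, in every genus, $R^*(M_{g,n}^{rt})$ is Gorenstein if and only if $R^*(C_g^n)$ is. He follows Poincar\'e duality through the blow-ups and projective bundles in the construction of a wonderful compactification, starting from the socle theorem of Looijenga and Faber. Petersen, Tavakol and Yin [PTY] proved that $R^*(C_g^n)$ is Gorenstein for $g\le4$, using relative Chow motives, representations of the symplectic group and the Faber--Zagier relations. Together, [P] and [PTY] give another proof of Theorem \ref{rt}. None of these results is used below.

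\vspace{10pt}
\noindent{\bf Acknowledgments.}
The generators $a_i,b_{i,j}$, the list of relations, and the bundle map on $C_2^7$ used below come from [T1], which adapts a method of [F]. The vanishing of the modified diagonal of a hyperelliptic curve, which underlies the three-point relation, goes back to Gross and Schoen [GS]. The comparison with the cohomology of a fiber appears in [PT] and [T2]. Bases of symplectic invariants indexed by matchings with bounded nesting or crossing are known; see [EH, \S4.5] and [RW]. Our proof of independence is close to the treatment of Pfaffians by Sturmfels and Sullivant [SS]. Proposition \ref{van} is a relative of Kimura's descent theorem [Ki], and its proof is a decomposition of the diagonal in the manner of [BS]. Induction by restriction to the boundary was used in cohomology by Arbarello and Cornalba [AC2].

\section{The tautological ring $R^*(C_2^n)$}

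Let $\pi:C_2\to M_2$ be the universal curve, $\omega$ its relative dualizing sheaf, and $C_2^n$ its $n$-fold fiber power. Let $\omega_i$ be the pull-back of $\omega$ from the $i^{th}$ factor, $K_i=c_1(\omega_i)$, and $d_{i,j}$ the class of the diagonal $x_i=x_j$.

\begin{defn}
The ring $R^*(C_2^n)$ is the subalgebra of $A^*(C_2^n)$ generated by
$$a_i=\tfrac12K_i,\qquad b_{i,j}=b_{j,i}=d_{i,j}-a_i-a_j\quad(i\ne j).$$
A monomial in which no index occurs twice has the form
$$a_Tb_P=\prod_{i\in T}a_i\prod_{\{i,j\}\in P}b_{i,j},$$
where $P$ is a set of disjoint pairs, none of which meets $T$. Its \emph{weight} is $\sum_{\{i,j\}\in P}ij$. If $i<j<k<l$, we say that $\{j,k\}$ lies \emph{inside} $\{i,l\}$, and that the two pairs are \emph{nested}. The monomial $a_Tb_P$ is \emph{standard} if $P$ does not contain three mutually nested pairs.
\end{defn}

\begin{thm}\label{C}
(A) The standard monomials form a basis of $R^*(C_2^n)$. The ideal of relations is generated by
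\begin{equation}\label{quad}
a_i^2=0,\qquad a_ib_{i,j}=0,\qquad b_{i,j}^2=-4a_ia_j,\qquad b_{i,j}b_{i,k}=a_ib_{j,k}
\end{equation}
for distinct $i,j,k$, and by
\begin{equation}\label{six}
\sum_P b_P=0,
\end{equation}
where $P$ runs over the $15$ partitions into pairs of any given set of six indices.

(B) The pairing on $R^*(C_2^n)$ is nondegenerate.
\end{thm}

\subsection{Relations in $R^*(C_2^n)$}

\begin{lemma}\label{rel}
The relations \eqref{quad} and \eqref{six} hold in $A^*(C_2^n)$.
\end{lemma}

\begin{proof}
The canonical system has no base points, so the Hodge bundle $\mathbb{E}=\pi_*\omega$ surjects onto $\omega_i$. The kernel is a line bundle with total Chern class $(1+K_i)^{-1}$. Hence $a_i^2=0$.

Let $\iota_i$ be the hyperelliptic involution acting on the $i^{th}$ factor. The determinant of $\mathbb{E}\to\omega_i\oplus\omega_j$ vanishes where $x_i$ and $x_j$ have the same image under the canonical map. This map is a generically \'etale double cover, so $d_{i,j}+\iota_i^*d_{i,j}=K_i+K_j$. Equivalently, $\iota_i^*b_{i,j}=-b_{i,j}$. The classes $a_k$, and the classes $b_{j,k}$ with $j,k\neq i$, are fixed by $\iota_i^*$.

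Define the \emph{type} of a monomial to be the set of indices that occur an odd number of times in its factors $b$. Monomials of different types lie in different joint eigenspaces of the $\iota_i^*$. Therefore \emph{in any relation, the terms of each type add up to zero}.

On the diagonal $x_1=x_2$ we have $a_1=a_2$ and $b_{1,3}=b_{2,3}$. The self-intersection formula gives $d_{1,2}=-K_1$ there, that is, $b_{1,2}=-4a_1$. Thus
\begin{align*}
(b_{1,2}+a_1+a_2)(a_1-a_2)&=0,\\
(b_{1,2}+a_1+a_2)(b_{1,2}+4a_1)&=0,\\
(b_{1,2}+a_1+a_2)(b_{1,3}-b_{2,3})&=0.
\end{align*}
The parts of type $\{1,2\}$ of the first two lines are $(a_1-a_2)b_{1,2}$ and $(5a_1+a_2)b_{1,2}$, so $a_1b_{1,2}=a_2b_{1,2}=0$. The part of empty type of the second line gives $b_{1,2}^2=-4a_1a_2$. The part of type $\{2,3\}$ of the third gives $b_{1,2}b_{1,3}=(a_1+a_2)b_{2,3}=a_1b_{2,3}$. By symmetry, this proves \eqref{quad}.

On $C_2^7$, consider the map of vector bundles $\pi_*(\omega^{\otimes3})\to\mathbb{F}$ whose fiber at $(X;x_1,\dots,x_7)$ is the restriction map
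$$H^0(X,\omega_X^{\otimes3})\to H^0(X,\omega_X^{\otimes3}|_{x_1+\dots+x_7}).$$
The ranks are $5$ and $7$, and the map is injective on every fiber because $\deg\omega_X^{\otimes3}=6$. The cokernel is thus a bundle of rank $2$. The source has trivial Chern classes, so $c_3(\mathbb{F})=0$. Adding the points one at a time filters $\mathbb{F}$, with quotients the line bundles whose fibers are $\omega_X^{\otimes3}(-x_1-\dots-x_{j-1})|_{x_j}$. Hence
$$c(\mathbb{F})=\prod_{j=1}^7\Big(1+6a_j-\sum_{i<j}(b_{i,j}+a_i+a_j)\Big).$$
A monomial of degree three and type $\{1,\dots,6\}$ must be $b_P$ for a partition $P$ of this set into pairs. Each $b_{i,j}$ with $i<j$ occurs only in the $j^{th}$ factor, so each such $b_P$ has coefficient $-1$. This proves \eqref{six} for the indices $1,\dots,6$ on $C_2^7$. The general case follows by pulling back along the map $(x_{i_1},\dots,x_{i_6},x_{i_6}):C_2^n\to C_2^7$.
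\end{proof}

\subsection{Standard monomials}

\begin{lemma}\label{span}
Modulo \eqref{quad} and \eqref{six}, every monomial is a linear combination of standard monomials.
\end{lemma}

\begin{proof}
If an index occurs twice, then one of the relations \eqref{quad} kills the monomial or lowers its number of factors $b$. So it is enough to consider the monomials $a_Tb_P$.

For $i<j<k<l$ we have
$$il+jk<ik+jl<ij+kl.$$
Thus two pairs that are not nested can be re-paired so as to lower the weight. It follows that, among the partitions of six indices into pairs, the one with three mutually nested pairs has strictly the smallest weight. If $a_Tb_P$ is not standard, \eqref{six} therefore expresses it through monomials $a_Tb_{P'}$ of larger weight. There are finitely many such monomials, so the process ends.
\end{proof}

Fix a smooth curve $X$ of genus two. Choose a basis $1,e_1,e_2,f_1,f_2,a$ of $H^*(X,\Q)$, where $a$ is the class of a point and the $e_c,f_c$ form a symplectic basis of $H^1$, with $e_cf_c=a$. We call these six classes \emph{letters}. Write $u^{(i)}$ for the pull-back of $u$ from the $i^{th}$ factor of $X^n$. The \emph{words} $u_1^{(1)}\cdots u_n^{(n)}$ in the six letters form a basis of $H^*(X^n,\Q)$.

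For $\alpha\in R^*(C_2^n)$ let $[\alpha]$ be the cohomology class of its restriction to the fiber $X^n$. Since $\deg\omega_X=2$, and by the K\"unneth formula for the diagonal,
\begin{equation}\label{kun}
[a_i]=a^{(i)},\qquad [b_{i,j}]=\sum_{c=1}^2\big(f_c^{(i)}e_c^{(j)}-e_c^{(i)}f_c^{(j)}\big).
\end{equation}
So the words occurring in $[a_Tb_P]$ are obtained as follows. Put $a$ at the positions in $T$. On each pair of $P$ put $e_c$ and $f_c$, for either value of $c$ and in either order. Put $1$ everywhere else. Each of these words has coefficient $\pm1$.

\begin{lemma}\label{ind}
The classes $[v]$ of the standard monomials $v$ are linearly independent.
\end{lemma}

\begin{proof}
Let $v=a_Tb_P$ be standard. Give a pair of $P$ the color $2$ if it lies inside another pair of $P$, and the color $1$ otherwise. Since $v$ is standard, two pairs of the same color are never nested. Let $w(v)$ be the word in $[v]$ that has $e_c$ at the smaller and $f_c$ at the larger element of each pair of color $c$.

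Suppose that $w(v)$ occurs in $[v']$, where $v'=a_{T'}b_{P'}$. We claim that either $v'=v$ or $v'$ has smaller weight than $v$. Clearly $T'=T$. For each color $c$, let $i_1<\dots<i_r$ be the positions of $e_c$ in $w(v)$, and $j_1<\dots<j_r$ those of $f_c$. Then $P'$ pairs $i_s$ with $j_{\sigma(s)}$ for some permutation $\sigma$. On the other hand $P$ pairs $i_s$ with $j_s$, since an inversion would produce two nested pairs of color $c$. The rearrangement inequality says that $\sum i_sj_{\sigma(s)}\le\sum i_sj_s$, with equality only if $\sigma$ is the identity. Adding over the two colors proves the claim.

Given a nontrivial linear combination of standard monomials, choose one of least weight among those that occur, say $v$. By the claim, $w(v)$ has nonzero coefficient in the class of the combination.
\end{proof}

\begin{ex}
For $n=8$, the monomial $v=a_7b_{1,5}b_{2,3}b_{4,6}$ has weight $35$, and $w(v)$ reads $e_1,e_2,f_2,e_1,f_1,f_1,a,1$. The only other standard monomial whose class contains this word is $a_7b_{1,6}b_{2,3}b_{4,5}$, of weight $32$.
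\end{ex}

\subsection{The pairing on $R^*(C_2^n)$}

\begin{proof}[Proof of Theorem \ref{C}]
Part (A) follows from Lemmas \ref{rel}, \ref{span} and \ref{ind}.

For (B), let $\langle\ ,\ \rangle$ be the inner product on $H^*(X^n,\Q)$ for which the words are orthonormal. Let $J$ be the linear map that acts on each letter of a word by
$$1\mapsto a,\qquad a\mapsto1,\qquad e_c\mapsto f_c,\qquad f_c\mapsto-e_c.$$
For letters $u',u$, the integral $\int_Xu'\cdot J(u)$ is $1$ if $u'=u$ and $0$ otherwise. Hence, if $w',w$ are words and $w$ has $2m$ letters of odd degree, then
\begin{equation}\label{gram}
\int_{X^n}w'\cdot J(w)=(-1)^{\binom{2m}{2}}\langle w',w\rangle=(-1)^m\langle w',w\rangle.
\end{equation}

The map $J$ preserves the parity of each letter, so it is compatible with the signs that arise in reordering factors. It also fixes $f_c\otimes e_c-e_c\otimes f_c$. By \eqref{kun}, for $v=a_Tb_P$ we get $J[v]=[a_{T^*}b_P]$, where $T^*$ is the set of indices absent from $v$. Put $v^*=(-1)^{|P|}a_{T^*}b_P$. Then \eqref{gram} gives
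$$\int\alpha\cdot v^*=\langle[\alpha],[v]\rangle\qquad\text{for all }\alpha\in R^*(C_2^n).$$
Now let $\alpha\ne0$, and write $\alpha=\sum t_vv$ in terms of standard monomials. Lemma \ref{ind} shows that $[\alpha]\ne0$, so
$$\int\alpha\cdot\sum t_vv^*=\langle[\alpha],[\alpha]\rangle>0.$$
Thus $\alpha$ is not in the radical.
\end{proof}

\section{The description of the diagonal class}

The following statement takes the place of the blow-up formulas in [T1] and [P].

\begin{prop}\label{van}
Let $S$ be $M_2$ or a point, and let $Y$ and $B$ be smooth, proper and representable over $S$. Let $\rho:Y\to B$ be an $S$-morphism that is an isomorphism over an open substack $V\subseteq B$. Assume that the complement of $U=\rho^{-1}(V)$ is a finite union of smooth divisors $\xi_I:D_I\hookrightarrow Y$. If $\alpha\in A^*(Y)$ satisfies $\rho_*\alpha=0$ and $\xi_I^*\alpha=0$ for all $I$, then $\alpha=0$.
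\end{prop}

\begin{proof}
Let $\Delta\in A^*(Y\times_SY)$ be the class of the diagonal, and $\Gamma\in A^*(B\times_SY)$ the class of the graph $\{(\rho(y),y)\}$. The restriction of $\rho\times1$ to $U\times_SY$ is an open immersion. The inverse image of the graph under this immersion is $U\times_BY=U\times_VU$, which is the diagonal of $U$. So $\Delta$ and $(\rho\times1)^*\Gamma$ agree on $U\times_SY$. By excision, there are classes $Z_I\in A^*(D_I\times_SY)$ with
$$\Delta=(\rho\times1)^*\Gamma+\sum_I(\xi_I\times1)_*Z_I.$$
All these fiber products are smooth. Denote the two projections of each by $p_1,p_2$. The projection formula and flat base change give
$$\alpha=p_{2*}(p_1^*\alpha\cdot\Delta)
=p_{2*}(p_1^*\rho_*\alpha\cdot\Gamma)+\sum_Ip_{2*}(p_1^*\xi_I^*\alpha\cdot Z_I),$$
and every term on the right is zero.
\end{proof}

Nothing needs to be known about the classes $Z_I$, not even whether they are tautological.

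\section{The tautological ring $R^*(M_{2,n}^{rt})$}

The boundary divisors have factors of genus zero, for which Poincar\'e duality is due to Keel [Ke]. Our induction proves that case too, so we let $g\in\{0,2\}$ and define $\rho:M_{g,n}^{rt}\to B$ as follows.

\begin{itemize}
\item If $g=2$, then $B=C_2^n$ and $\rho$ contracts the rational tails.
\item If $g=0$, then $B=(\Mbar_{0,4})^{n-3}=(\mathbb{P}^1)^{n-3}$, and the components of $\rho$ remember the markings $1,2,3,i$ for $4\le i\le n$. We put $R^*(B)=A^*(B)=\Q[h_4,\dots,h_n]/(h_4^2,\dots,h_n^2)$, where $h_i$ is the point class of the corresponding factor.
\end{itemize}

The pairing on $R^*(B)$ is nondegenerate, by Theorem \ref{C} for $g=2$ and by inspection for $g=0$. In both cases $\rho$ maps $M_{g,n}$ isomorphically onto an open substack $V$ of $B$. Being proper over $V$, the dense open substack $M_{g,n}$ of $\rho^{-1}(V)$ is also closed in it. Hence $\rho^{-1}(V)=M_{g,n}$, and Proposition \ref{van} applies with the boundary divisors $D_I$.

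\begin{lemma}\label{taut}
The maps $\rho^*$ and $\rho_*$ take tautological classes to tautological classes.
\end{lemma}

\begin{proof}
Let $\mathcal{I}\subset R^*(M_{g,n}^{rt})$ be the span of the push-forwards of product classes from all the $D_I$. It is an ideal, by fact (b) and the projection formula. By excision it contains every divisor class that vanishes on $M_{g,n}$. In particular it contains $\rho^*h_i$ if $g=0$, and it contains $\rho^*d_{i,j}$ and $\rho^*K_i-\psi_i$ if $g=2$. This proves the assertion for $\rho^*$.

For $\rho_*$ there is nothing to prove if $g=0$. Let $g=2$, and use induction on $n$. Fact (c) and $A^*(M_2)=\Q$ give $\kappa_r=\sum_{i=1}^n\widetilde\psi_i^{\,r}$ for $r>0$, where $\widetilde\psi_i$ is the pull-back of $\psi_i$ from $M_{2,i}^{rt}$. The classes $\widetilde\psi_i$, $\psi_i$ and $\rho^*K_i$ agree on $M_{2,n}$, hence modulo $\mathcal{I}$. Fact (a) now shows that
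$$R^*(M_{2,n}^{rt})=\rho^*R^*(C_2^n)+\mathcal{I}.$$
Since $\rho_*\rho^*$ is the identity, it remains to consider $\mathcal{I}$. Let $\delta:C_2^{n-|I|+1}\to C_2^n$ be the diagonal on which the points indexed by $I$ coincide. For a product class $\beta\times\gamma$ on $D_I$ we have
$$\rho_*\xi_{I*}(\beta\times\gamma)=\Big(\int\gamma\Big)\,\delta_*\rho_*\beta,$$
and $\eta=\rho_*\beta$ is tautological by induction. Choose $i\in I$, and let $q$ be the left inverse of $\delta$ that forgets the points indexed by $I\setminus\{i\}$. Then $\delta_*\eta=q^*\eta\cdot\prod_{j\in I\setminus\{i\}}d_{i,j}$, which is tautological.
\end{proof}

\begin{thm}\label{nd}
For $g\in\{0,2\}$, the pairing on $R^*(M_{g,n}^{rt})$ is nondegenerate.
\end{thm}

\begin{proof}
We treat first $g=0$ and then $g=2$, each by induction on $n$. In the initial cases there are no boundary divisors, and the argument below uses no inductive hypothesis. Let $\alpha\in R^*(M_{g,n}^{rt})$ pair to zero with every tautological class.

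By Lemma \ref{taut}, the class $\rho_*\alpha$ lies in $R^*(B)$, and
$$\int\rho_*\alpha\cdot\beta=\int\alpha\cdot\rho^*\beta=0\qquad\text{for all }\beta\in R^*(B).$$
Hence $\rho_*\alpha=0$.

By fact (b), we can write $\xi_I^*\alpha=\sum_k\beta_k\times\gamma_k$ for some tensor
$$t=\sum_k\beta_k\otimes\gamma_k\in R^*(M_{g,n-|I|+1}^{rt})\otimes R^*(\Mbar_{0,|I|+1}).$$
The pairings on both factors are nondegenerate by induction, and so is their tensor product. For every product class $\beta\times\gamma$ we have
$$\sum_k\Big(\int\beta_k\beta\Big)\Big(\int\gamma_k\gamma\Big)
=\int\xi_I^*\alpha\cdot(\beta\times\gamma)
=\int\alpha\cdot\xi_{I*}(\beta\times\gamma)=0.$$
Hence $t=0$, and so $\xi_I^*\alpha=0$. This holds for every $I$, and Proposition \ref{van} gives $\alpha=0$.
\end{proof}

As explained in \S\ref{ev}, the case $g=2$ of Theorem \ref{nd} proves Theorem \ref{rt}.

\begin{rem}
The fiber of $M_{2,n}^{rt}\to M_2$ over $X$ is the Fulton--MacPherson space $X[n]$. The pairing can be computed in the cohomology of this fiber, so Theorem \ref{nd} shows that $R^*(M_{2,n}^{rt})\to H^*(X[n],\Q)$ is injective. In particular the restriction to $A^*(X[n])$ is injective, which is proved in [T1] by comparing the relations on the two spaces.
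\end{rem}

\begin{thebibliography}{PTY}

\bibitem[AC1]{AC1} E. Arbarello and M. Cornalba, \emph{Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves}, J. Algebraic Geom. 5 (1996), 705--749.

\bibitem[AC2]{AC2} E. Arbarello and M. Cornalba, \emph{Calculating cohomology groups of moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES 88 (1998), 97--127.

\bibitem[BS]{BS} S. Bloch and V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983), 1235--1253.

\bibitem[EH]{EH} W. Q. Erickson and M. Hunziker, \emph{Stanley decompositions of rings of invariants and certain highest weight Harish-Chandra modules}, arXiv:2310.04581.

\bibitem[F]{F} C. Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in: Moduli of curves and abelian varieties, Vieweg, 1999, 109--129.

\bibitem[FP]{FP} C. Faber and R. Pandharipande, \emph{Relative maps and tautological classes}, J. Eur. Math. Soc. 7 (2005), 13--49.

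\bibitem[GP]{GP} T. Graber and R. Pandharipande, \emph{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. 51 (2003), 93--109.

\bibitem[GS]{GS} B. Gross and C. Schoen, \emph{The modified diagonal cycle on the triple product of a pointed algebraic curve}, Ann. Inst. Fourier 45 (1995), 649--679.

\bibitem[HW]{HW} P. Hanlon and D. Wales, \emph{On the decomposition of Brauer's centralizer algebras}, J. Algebra 121 (1989), 409--445.

\bibitem[Ke]{Ke} S. Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992), 545--574.

\bibitem[Ki]{Ki} S. Kimura, \emph{Fractional intersection and bivariant theory}, Comm. Algebra 20 (1992), 285--302.

\bibitem[P]{P} D. Petersen, \emph{Poincar\'e duality of wonderful compactifications and tautological rings}, arXiv:1501.04742.

\bibitem[PT]{PT} D. Petersen and O. Tommasi, \emph{The Gorenstein conjecture fails for the tautological ring of $\Mbar_{2,n}$}, arXiv:1210.5761.

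\bibitem[PTY]{PTY} D. Petersen, M. Tavakol and Q. Yin, \emph{Tautological classes with twisted coefficients}, arXiv:1705.08875.

\bibitem[Pi]{Pi} A. Pixton, \emph{The tautological ring of $M_{25}$ is not Gorenstein}, arXiv:2609.15949.

\bibitem[RW]{RW} M. Rubey and B. W. Westbury, \emph{Combinatorics of symplectic invariant tensors}, arXiv:1504.02586.

\bibitem[SS]{SS} B. Sturmfels and S. Sullivant, \emph{Combinatorial secant varieties}, arXiv:math/0506223.

\bibitem[T1]{T1} M. Tavakol, \emph{The tautological ring of the moduli space $M_{2,n}^{rt}$}, arXiv:1101.5242.

\bibitem[T2]{T2} M. Tavakol, \emph{Tautological classes on the moduli space of hyperelliptic curves with rational tails}, arXiv:1406.7403.

\bibitem[V]{V} A. Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. 97 (1989), 613--670.

\end{thebibliography}

\end{document}
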